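\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HL}{\mathrm{HL}}
\newcommand{\DSHL}{\mathrm{DSHL}}
\newcommand{\BHL}{\mathrm{BHL}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Erdos}{Erd{\H{o}}s}
\newcommand{\Lauchli}{L{\"{a}}uchli}

\title{The Halpern-L\"auchli Theorem from One Measurable Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

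\begin{document}

\begin{abstract}
Dobrinen and Hathaway forced the Halpern-\Lauchli\ Theorem for $d$ trees at a measurable cardinal $\kappa$, starting from a $(\kappa+d)$-strong cardinal.
We give a short proof of their theorem which assumes only that $\kappa$ is measurable and treats all finite $d$ in one model.
Cohen subsets are added below $\kappa$ instead of at $\kappa$, and the only combinatorial tools are the pigeonhole principle and the ordinary $\Delta$-system lemma.
In particular, the consistency strength is exactly one measurable cardinal, contrary to their conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Halpern and \Lauchli\ \cite{HL} says that a finite coloring of the level product of finitely many finitely branching trees of height $\om$ is constant on the level product of some strong subtrees.
Harrington found a proof by forcing (see \cite{TF}).
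One adds many Cohen generic branches, colors tuples of these branches by taking limits along an ultrafilter, and uses the \Erdos-Rado Theorem to make the conditions deciding the colors compatible.
Shelah \cite{Sh} carried this argument to a cardinal $\kappa$ which is measurable after many Cohen subsets of $\kappa$ are added, and D\v{z}amonja, Larson and Mitchell \cite{DLM} extended his result to antichains.

Dobrinen and Hathaway \cite{DH} studied the statement $\HL(d,\sigma,\kappa)$ for $d$ trees of height $\kappa$ and $\sigma$ colors.
Their main theorem is that if GCH holds and $\kappa$ is $(\kappa+d)$-strong, then in some forcing extension $\kappa$ is measurable and $\HL(d,\sigma,\kappa)$ holds for all $\sigma<\kappa$.
The proof homogenizes the conditions by the \Erdos-Rado Theorem, makes them compatible by a second partition relation of exponent $2d$, and uses a theorem of Woodin to have a measure on $\kappa$ after adding $\kappa^{+d}$ Cohen subsets of $\kappa$.
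A measure surviving such a forcing is also the hypothesis of Zhang's tail cone theorem \cite{Zh} and of the theorem of Dobrinen and Shelah \cite{DS} at singular cardinals.
For trees of height $\om$, Lambie-Hanson and Zucker \cite{LZ} and, independently, Stefanovi\'c \cite{St} divided Harrington's proof into two steps: Cohen forcing yields a partition principle for branches, and an ultrafilter turns it into the theorem for nodes.
Shelah \cite{Sh2} has obtained, without large cardinals, related partition theorems in which the subtree need not have full height.

Two questions are suggested by these proofs.

\begin{question}\label{q1}
Can the partition calculus be removed from the argument?
\end{question}

\begin{question}\label{q2}
Is the strong cardinal necessary, as conjectured in \cite{DH}?
\end{question}

Section \ref{sec.2} gives the definitions and the routine construction of strong subtrees.
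Section \ref{sec.3} answers Question \ref{q1}.
Theorem \ref{thm.cohen} shows that adding $\al^{+d}$ Cohen subsets of $\al$ gives a partition principle for the branches of $d$ trees of height $\al$.
If the branches of the $i$-th tree are indexed by a set of size $\al^{+(i+1)}$, then compatible conditions are found by a short induction on $d$.

Section \ref{sec.4} answers Question \ref{q2} negatively.
The nodes on level $\al$ of a tree of height $\kappa$ are the branches of its first $\al$ levels.
Hence the principle for branches can be applied to a \emph{single level} of the given coloring, and no ultrafilter limit is needed.
It suffices to force at stationarily many $\al<\kappa$, and a measure on $\kappa$ survives this by a textbook argument.
The outcome is Theorem \ref{thm.main}: \emph{every measurable cardinal $\kappa$ remains measurable in a forcing extension in which $\HL(d,\sigma,\kappa)$ holds for all finite $d$ and all $\sigma<\kappa$.}
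Since a $(\kappa+d)$-strong cardinal is measurable, this contains the main theorem of \cite{DH}.
The general theorem from which that result is derived in \cite{DH} is recovered in Corollary \ref{cor.general}.
Section \ref{sec.5} has some comments and a question.

Several ingredients are borrowed.
Spreading generic branches through a cone after their colors have been decided is Harrington's idea.
Our principle for branches is an analogue at $\al$ of the finitary Polish grid principle of \cite{LZ}, and the special treatment of the color $0$ follows \cite{DH}.
The counting in Lemma \ref{lem.box} is the classical argument for polarized partition relations on successive cardinals.
Reflection arguments for the somewhere dense form of $\HL$ appear in \cite{DH2}, and the method of preserving a measure goes back to Kunen and Paris \cite{KP} and to Silver.
The contribution here is to combine that counting with the $\Delta$-system lemma, and to apply the resulting principle at levels below $\kappa$.

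\section{Three forms of the Halpern-\Lauchli\ Theorem}\label{sec.2}

We work in ZFC.
Throughout, $\al$ and $\kappa$ are infinite regular cardinals and $\sigma$ is a nonzero ordinal.
Except in Lemma \ref{lem.box}, $d$ is a positive integer.
The index $i$ ranges over $d$.

A \emph{$\kappa$-tree} is a nonempty set $T\sse{}^{<\kappa}\kappa$, closed under initial segments, whose levels $T(\zeta)=T\cap{}^{\zeta}\kappa$ have size less than $\kappa$.
Call $T$ \emph{complete} if all its maximal chains have length $\kappa$.
Equivalently, every node has an immediate successor and $T$ is closed under unions of chains of length less than $\kappa$.
The \emph{regular} trees of \cite{DH} are the perfect complete $\kappa$-trees; we shall not need to assume perfectness.
Write $[T]$ for the set of \emph{branches} of $T$, that is, the $b\in{}^{\kappa}\kappa$ whose proper initial segments all lie in $T$.
The \emph{level product} of trees $T_i$ is
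\[
\bigotimes_{i<d}T_i=\bigcup_{\zeta<\kappa}\ \prod_{i<d}T_i(\zeta).
\]
For $\vec t$ in the level product, $\lh(\vec t\,)$ denotes the common length of the $t_i$.

\begin{definition}\label{def.HL}
A complete $\kappa$-tree $T'\sse T$ is a \emph{strong subtree} of $T$ with unbounded \emph{level set} $A\sse\kappa$ if each node of $T'$ with length in $A$ keeps all its immediate successors from $T$, and each other node of $T'$ keeps exactly one.

$\HL(d,\sigma,\kappa)$ states that for all complete $\kappa$-trees $T_i$ and all $c:\bigotimes_i T_i\to\sigma$, there are strong subtrees $T_i'\sse T_i$ with a common level set $A$ such that $c$ is constant on $\bigcup_{\zeta\in A}\prod_i T_i'(\zeta)$.
\end{definition}

See Remark \ref{rem.perfect} concerning perfectness of the subtrees.
The other two forms of the theorem are stated in terms of matrices.

\begin{definition}
Let $\vec t\in\bigotimes_i T_i$ and $\lh(\vec t\,)\le\zeta<\kappa$.
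A product $X=\prod_i X_i$ is \emph{$\zeta$-$\vec t$-dense} if, for each $i$, every node of $T_i(\zeta)$ extending $t_i$ has an extension in $X_i$.
It is a \emph{level matrix} if $X\sse\prod_i T_i(\eta)$ for some $\eta<\kappa$, and a \emph{branch matrix} if $X\sse\prod_i[T_i]$.

Let $c$ be a coloring of $\bigotimes_i T_i$ (respectively, of $\prod_i[T_i]$) by ordinals.
A \emph{candidate} is a pair $(k,\vec t\,)$, where $k$ is a color, $\vec t\in\bigotimes_i T_i$, and all $t_i=\emptyset$ in case $k=0$.
An ordinal $\zeta$ with $\lh(\vec t\,)\le\zeta<\kappa$ is a \emph{bad level} for this candidate if there is no $\zeta$-$\vec t$-dense level matrix (respectively, branch matrix) on which $c$ is constantly $k$.
A candidate with no bad level is \emph{good}.
\end{definition}

\begin{definition}
The \emph{dense set version} $\DSHL(d,\sigma,\kappa)$ states that for all complete $\kappa$-trees $T_i$, every $c:\bigotimes_i T_i\to\sigma$ has a good candidate.

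The \emph{branch version} $\BHL(d,\al)$ states that for all complete $\al$-trees $T_i$, every $c:\prod_i[T_i]\to\al$ has a good candidate.
\end{definition}

The clause about $k=0$ is included only to obtain the asymmetric conclusion proved in \cite{DH}.
The next lemma is standard.

\begin{lemma}\label{lem.strong}
$\DSHL(d,\sigma,\kappa)$ implies $\HL(d,\sigma,\kappa)$.
\end{lemma}

\begin{proof}
Let $(k,\vec t\,)$ be good for $c$.
By recursion on $\nu<\kappa$, we define levels $\zeta_\nu\le a_\nu$ and sets $N_i^\nu\sse T_i(\zeta_\nu)$ and $L_i^\nu\sse T_i(a_\nu)$ of extensions of $t_i$.
Begin with $N_i^0=\{t_i\}$.
Given the $N_i^\nu$, take a $\zeta_\nu$-$\vec t$-dense level matrix $\prod_i X_i$ of color $k$, and let $a_\nu$ be its level.
Form $L_i^\nu$ by choosing one extension in $X_i$ of each node of $N_i^\nu$.
Let $N_i^{\nu+1}$ consist of all immediate successors in $T_i$ of nodes of $L_i^\nu$.
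For limit $\nu$, let $N_i^\nu$ consist of the unions of the chains $\langle x_\mu\in L_i^\mu:\mu<\nu\rangle$.
These unions lie in $T_i$, on level $\zeta_\nu=\sup_{\mu<\nu}a_\mu<\kappa$.

Let $T_i'$ be the closure of $\bigcup_\nu L_i^\nu$ under initial segments, and let $A=\{a_\nu:\nu<\kappa\}$.
Each node of $L_i^\nu$ extends a node of every earlier $L_i^\mu$ and has an extension in every later one.
So $T_i'(\zeta_\nu)=N_i^\nu$ and $T_i'(a_\nu)=L_i^\nu$.
The tree $T_i'$ keeps all successors on the levels $a_\nu$, and keeps exactly one below $\zeta_0$ and in the intervals $[\zeta_\nu,a_\nu)$.
It is complete by the limit clause.
Finally, $c$ is constantly $k$ on each $\prod_i L_i^\nu$.
\end{proof}

\begin{remark}\label{rem.perfect}
The wording in \cite{DH} also asks that strong subtrees be perfect.
For arbitrary regular trees this clause has to be dropped, as it would make $\HL(2,2,\kappa)$ false: let $T_0$ split exactly on even levels and $T_1$ exactly on odd levels, and color by the parity of the level.

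We do get perfect subtrees whenever there are unboundedly many levels on which all nodes split, because $A$ can be placed inside any given unbounded $B\sse\kappa$.
To see this, fix for each node $x$ an extension $x^+$ on level $\min(B\setminus\lh(x))$, and apply $\DSHL$ to the coloring $\vec x\mapsto c(x_0^+,\dots,x_{d-1}^+)$.
The images under $x\mapsto x^+$ of the resulting matrices lie on levels in $B$, and can be used in the proof above.
\end{remark}

\section{The branch version holds after Cohen forcing}\label{sec.3}

In this section, assume $\al^{<\al}=\al$.
We present $\Add(\al,\lambda)$ as the set of partial functions $p$ from $\lambda$ to ${}^{<\al}\al$ with $|\dom(p)|<\al$, ordered by coordinatewise extension.
It adds generic functions $g_\xi\in{}^{\al}\al$ for $\xi<\lambda$.
It is ${<}\al$-closed and $\al^+$-c.c., so it preserves cardinals and adds no sequences of length less than $\al$.

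Say that two conditions \emph{agree} if they are equal on their common domain.
The union of fewer than $\al$ pairwise agreeing conditions is a condition extending each of them.
We use two standard consequences of $\al^{<\al}=\al$.
\begin{itemize}
\item By the $\Delta$-system lemma \cite[II.1.6]{Ku}, every sequence of $\al^+$ conditions has a subsequence of length $\al^+$ whose terms pairwise agree. (Make the domains a $\Delta$-system, and then fix the restriction to the root.)
\item By Hausdorff's formula, $(\al^{+n})^\theta=\al^{+n}$ for $n<\om$ and $0<\theta<\al$.
\end{itemize}

Given sets $I_i$, a \emph{$\theta$-box} is a product $\prod_i H_i$ where each $H_i\sse I_i$ has size $\theta$.

\begin{lemma}\label{lem.box}
Let $d<\om$, and let $|I_i|=\al^{+(i+1)}$ for $i<d$.
Suppose each $\vec\xi\in\prod_i I_i$ is assigned a condition $p_{\vec\xi}$ and one of $\al$ many labels.
Then there is a label $e$ such that, for every cardinal $0<\theta<\al$, there is a $\theta$-box on which all labels equal $e$ and the conditions pairwise agree.
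\end{lemma}

\begin{proof}
For $d=0$ the product has one point and there is nothing to prove.
Assume the lemma for $d$, and consider $\prod_{i\le d}I_i$.
For each $\eta\in I_d$, apply the induction hypothesis to the tuples with last coordinate $\eta$, obtaining a label $e_\eta$.
Fix $e$ such that $J=\{\eta\in I_d:e_\eta=e\}$ has size $\al^{+(d+1)}$.

Now let $\theta$ be given.
For $\eta\in J$, choose a $\theta$-box $B_\eta\sse\prod_{i<d}I_i$ such that on $B_\eta\times\{\eta\}$ all labels are $e$ and the conditions pairwise agree.
The union $q_\eta$ of these conditions is a condition.
There are at most $\al^{+d}$ many $\theta$-boxes in $\prod_{i<d}I_i$, so $\al^+$ many $\eta\in J$ have the same box $B$.
Among these, the $\Delta$-system lemma gives a set $H_d$ of size $\theta$ such that the $q_\eta$, $\eta\in H_d$, pairwise agree.
Then $B\times H_d$ is as required.
\end{proof}

\begin{theorem}\label{thm.cohen}
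If $\al^{<\al}=\al$ and $\lambda\ge\al^{+d}$, then $\Add(\al,\lambda)$ forces $\BHL(d,\al)$.
\end{theorem}

\begin{proof}
Suppose that in a generic extension $V[G]$, the trees $T_i$ and the coloring $c$ have no good candidate.
Let $f$ assign a bad level to each candidate.
The $T_i$ and $f$ are subsets of ground model sets of size $\al$, so by the chain condition they belong to $V[G\re J]$ for some $J\sse\lambda$ in $V$ of size $\al$.
The hypotheses still hold in that model, and $V[G]$ is an $\Add(\al,\lambda)$-extension of it.
So we may assume that the $T_i$ and $f$ are in $V$.
Work in $V$, and fix a condition $r$ forcing that $\dot c:\prod_i[T_i]\to\al$ and that $f$ assigns bad levels for $\dot c$.

A sequence $s\in{}^{\le\al}\al$ gives directions for climbing $T_i$.
At step $\beta$, move to the immediate successor with last entry $s(\beta)$ if there is one, and otherwise to the one with least last entry; at limits take unions.
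Call the resulting node or branch $\pi_i(s)$.
The map $\pi_i$ preserves length and extension.
Moreover, every node of $T_i$ extending $\pi_i(s)$ is $\pi_i(s')$ for some $s'$ extending $s$: append to $s$ the remaining entries of the node.

Choose pairwise disjoint sets $I_i\sse\lambda\setminus\dom(r)$ with $|I_i|=\al^{+(i+1)}$.
For $\xi\in I_i$, let $\dot b_\xi$ name the branch $\pi_i(g_\xi)$.
For each $\vec\xi\in\prod_i I_i$, choose $p_{\vec\xi}\le r$ and $k_{\vec\xi}<\al$ such that
\[
p_{\vec\xi}\forces\dot c(\dot b_{\xi_0},\dots,\dot b_{\xi_{d-1}})=k_{\vec\xi},
\]
with the sequences $p_{\vec\xi}(\xi_i)$ all defined and of equal length.
Take $k_{\vec\xi}\ne0$ if possible.
If this is impossible, then $r$ forces the value $0$, and we take $p_{\vec\xi}=r\cup\{(\xi_i,\emptyset):i<d\}$.
Give $\vec\xi$ the label $(k_{\vec\xi},\langle p_{\vec\xi}(\xi_i):i<d\rangle)$.

Let $(k,\vec s\,)$ be the label provided by Lemma \ref{lem.box}, and put $t_i=\pi_i(s_i)$.
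Then $(k,\vec t\,)$ is a candidate.
Let $\zeta=f(k,\vec t\,)$ and $\theta=\max_i|T_i(\zeta)|$.
Take a $\theta$-box $\prod_i H_i$ as in the lemma, and let $q$ be the union of its conditions.
Since these conditions agree, $q(\xi)=s_i$ for all $\xi\in H_i$.

For each $i$, choose a map $\xi\mapsto u_\xi$ from $H_i$ onto the set of nodes of $T_i(\zeta)$ extending $t_i$.
For each $\xi\in H_i$, lengthen $q(\xi)$ to a sequence which $\pi_i$ sends to $u_\xi$.
As the $H_i$ are disjoint, this defines a condition $q'\le q\le r$.
It forces that $\prod_i\{\dot b_\xi:\xi\in H_i\}$ is a $\zeta$-$\vec t$-dense branch matrix of color $k$.
But $r$ forces that $\zeta$ is a bad level for $(k,\vec t\,)$, a contradiction.
\end{proof}

\section{The Halpern-\Lauchli\ Theorem from one measurable cardinal}\label{sec.4}

We first pass from branches at $\al$ to nodes at $\kappa$.

\begin{lemma}\label{lem.reflect}
Let $\kappa$ be regular and uncountable.
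If $\BHL(d,\al)$ holds for a stationary set of regular $\al<\kappa$, then $\DSHL(d,\sigma,\kappa)$ holds for all $\sigma<\kappa$.
\end{lemma}

\begin{proof}
Suppose $c:\bigotimes_i T_i\to\sigma$ has no good candidate, and let $f$ assign a bad level to each candidate.
Each level carries fewer than $\kappa$ nodes and fewer than $\kappa$ candidates.
So there is a club of ordinals $\al>\sigma$ such that for all $\beta<\al$ and all $i$,
\[
|T_i(\beta)|<\al,\qquad T_i(\beta)\sse{}^{\beta}\al,\qquad\text{and}\qquad f(k,\vec t\,)<\al\ \text{ whenever }\lh(\vec t\,)=\beta.
\]
Fix a regular $\al$ in this club for which $\BHL(d,\al)$ holds.
Then $\bigcup_{\beta<\al}T_i(\beta)$ is a complete $\al$-tree whose set of branches is exactly $T_i(\al)$.
Viewed as a coloring of branches, the restriction of $c$ to $\prod_i T_i(\al)$ therefore has a good candidate $(k,\vec t\,)$.
Here $k<\sigma$, since $k$ is a value of $c$.
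As $\zeta=f(k,\vec t\,)$ is less than $\al$, there is a $\zeta$-$\vec t$-dense matrix of color $k$ inside $\prod_i T_i(\al)$.
This is a level matrix for $c$, so $\zeta$ is not a bad level, a contradiction.
\end{proof}

The general facts about Easton support iterations and lifting embeddings used in the next proof can be found in \cite{Cu}.

\begin{theorem}\label{thm.main}
Let $\kappa$ be measurable.
There is a forcing extension in which $\kappa$ is measurable and $\DSHL(d,\sigma,\kappa)$, hence $\HL(d,\sigma,\kappa)$, holds for all $1\le d<\om$ and all $\sigma<\kappa$.
\end{theorem}

\begin{proof}
We may assume $2^\kappa=\kappa^+$, since this can be forced without adding subsets of $\kappa$.
Let $S$ be the set of inaccessible cardinals below $\kappa$ which are not Mahlo.
It is stationary, because the least inaccessible limit point of any club belongs to $S$.
Let $\bP=\bP_\kappa$ be the Easton support iteration which forces with $\Add(\al,\al^{+\om})$ at each stage $\al\in S$, and is trivial at other stages.
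Let $G$ be generic, and write $G_\beta$ for its restriction to $\bP_\beta$.
The iteration has the following standard properties.
\begin{enumerate}
\item[(a)] $\bP$ has size $\kappa$ and is $\kappa$-c.c., and its conditions have bounded support.
\item[(b)] If $\beta<\kappa$ and $\gamma$ is the least inaccessible above $\beta$, then $|\bP_{\beta+1}|<\gamma$ and the rest of the iteration is ${<}\gamma$-closed in $V[G_{\beta+1}]$.
\end{enumerate}

Let $\al\in S$.
By (b), for $\beta<\al$ every $\beta$-sequence of ordinals in $V[G_\al]$ lies in $V[G_{\beta+1}]$, an extension by a forcing of size less than $\al$.
So $\al$ is inaccessible in $V[G_\al]$.
By Theorem \ref{thm.cohen}, $\BHL(d,\al)$ holds in $V[G_{\al+1}]$ for every $d$.
By (b) again, the rest of the iteration adds no sequences of length $2^\al$, and hence no $\al$-trees, branches, or colorings of branches.
Thus $\al$ is regular and $\BHL(d,\al)$ holds in $V[G]$.
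By (a), $\kappa$ is regular and $S$ is stationary in $V[G]$.
Lemmas \ref{lem.reflect} and \ref{lem.strong} now give $\DSHL(d,\sigma,\kappa)$ and $\HL(d,\sigma,\kappa)$ in $V[G]$.

It remains to check that $\kappa$ is measurable there.
Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$.
Since $\kappa$ is Mahlo in $M$, it is not in $j(S)$, and $j(\bP)$ does nothing at stage $\kappa$.
So $j(\bP)$ factors as $\bP*\dot\bR$, where $\bR$ is ${<}\kappa^+$-closed in $M[G]$ by (b).
Since $\bP$ is $\kappa$-c.c., $M[G]$ is closed under $\kappa$-sequences in $V[G]$, so $\bR$ is also ${<}\kappa^+$-closed in $V[G]$.
In $M[G]$, the forcing $\bR$ has size $j(\kappa)$ and has at most $j(2^\kappa)$ dense subsets, while $|j(2^\kappa)|\le(2^\kappa)^\kappa=\kappa^+$ in $V$.
Meeting these dense sets one at a time, we build in $V[G]$ a filter $H$ which is $\bR$-generic over $M[G]$.
By (a), $j(p)$ is just $p$ followed by trivial coordinates, so $j[G]\sse G*H$.
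Hence $j$ lifts, within $V[G]$, to an elementary embedding $j:V[G]\to M[G][H]$.
Then $\{X\sse\kappa:\kappa\in j(X)\}$ is a measure on $\kappa$ in $V[G]$.
\end{proof}

Although it was not needed above, the general theorem of \cite[Section 4]{DH} also follows from Theorem \ref{thm.cohen}, by the ultrafilter limit used in \cite{LZ}.

\begin{corollary}\label{cor.general}
Let $\lambda\ge\kappa^{+d}$.
Suppose that $\kappa=\om$, or that $\kappa$ is measurable after forcing with $\Add(\kappa,\lambda)$.
Then $\DSHL(d,\sigma,\kappa)$ holds in $V$ for all $\sigma<\kappa$.
\end{corollary}

\begin{proof}
In either case $\kappa^{<\kappa}=\kappa$ in $V$.
Let $c:\bigotimes_i T_i\to\sigma$ be in $V$.
In the extension, where the $T_i$ are still complete, fix a nonprincipal $\kappa$-complete ultrafilter $U$ on $\kappa$.
Color $\vec b\in\prod_i[T_i]$ by the value that $c(b_0\re\eta,\dots,b_{d-1}\re\eta)$ takes for $U$-almost all $\eta$.
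By Theorem \ref{thm.cohen}, this coloring has a good candidate $(k,\vec t\,)$.
Given $\zeta$, take a $\zeta$-$\vec t$-dense branch matrix of color $k$, thinned to have size less than $\kappa$.
By $\kappa$-completeness, there is $\eta\ge\zeta$ at which the restrictions of all its tuples have color $k$.
These restrictions form a $\zeta$-$\vec t$-dense level matrix, which lies in $V$ because it is a set of fewer than $\kappa$ elements of $V$.
So $(k,\vec t\,)$ is good for $c$ in $V$.
\end{proof}

\begin{remark}
In place of $\lambda\ge\kappa^{+d}$, the theorem in \cite{DH} assumes $\lambda\to(\kappa)^d_\kappa$ and a second partition relation.
The first of these already implies $\lambda\ge\kappa^{+d}$, since $\beth_{d-1}(\kappa)\not\to(d+1)^d_\kappa$ by the coloring of shift graphs in \cite{EH}.

That theorem is also worded to allow an infinite number $\delta$ of regular trees, in a model of ZF where $\kappa\to(\mu)^{\delta\cdot2}_2$ for all $\mu<\kappa$.
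This case is vacuous, even without choice.
A regular tree has cardinality $\kappa$ by definition and contains a copy of ${}^{<\kappa}2$, so it yields a well-ordering $\prec$ of the bounded subsets of $\kappa$.
As in \cite{ER}, color a set of order type $\delta\cdot2$ according to whether it is $\prec$-least among its subsets of that order type.
On a homogeneous set of order type at least $\delta\cdot 2$ the answer must be yes, as its $\prec$-least subset of type $\delta\cdot2$ shows.
But such a set contains a strictly $\sse$-increasing $\om$-sequence of sets of type $\delta\cdot2$, and this sequence would be $\prec$-decreasing.
\end{remark}

\section{Closing Remarks and an Open Problem}\label{sec.5}

By Theorem \ref{thm.main}, the existence of a measurable $\kappa$ satisfying $\HL(d,\sigma,\kappa)$ for all finite $d$ and all $\sigma<\kappa$ is equiconsistent with the existence of a measurable cardinal.
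A $(\kappa+2)$-strong cardinal $\kappa$ has measurable cardinals below it, so the first conjecture in the final section of \cite{DH} fails for every $d\ge2$.
Our argument makes no claim about the stronger partition theorems of \cite{Sh,DLM,Zh}.

The measure was used only to keep $\kappa$ measurable.
If $\kappa$ is merely Mahlo, the same iteration still gives $\HL(d,\sigma,\kappa)$.
The failures at non-Mahlo inaccessibles in \cite{DS} concern a different principle, $\HL^+$, which colors pairs from one tree with well-ordered levels.
(The introduction to the arXiv version of \cite{DS} also states a failure, from $\diamondsuit$ on a nonreflecting stationary set, without the plus sign. Since $\bP$ preserves such a diamond, we presume that $\HL^+$ is intended there too.)

We have not determined whether any forcing is needed, so the following form of a question from \cite{DH} is left open.

\begin{question}
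Does ZFC prove $\HL(2,2,\kappa)$ for every measurable cardinal $\kappa$?
\end{question}

\end{document}
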